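# Anderson localization and its breakdown in one-dimensional disordered lattices with saturable nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the transmission of a plane wave of given incident intensity through a disordered chain of length $L$ with the saturable nonlinearity $\alpha|\psi|^2/(1+\beta|\psi|^2)$. Nguyen and Kim computed the least transmitting solution numerically and reported a localization length that is nonmonotonic in the intensity. We obtain this length exactly. It equals the linear value at every fixed intensity, and it crosses over monotonically to the linear value at the energy $E-\alpha/\beta$ for intensities exponentially large in $L$. We then prove that the decay rates of all solutions fill the interval from zero to the linear rate. The most transmitting solution is never exponentially localized, and it undergoes a transition at a threshold set by the spectral gaps of the linear chain. Its transmittance decays as a power of $L$ when $\alpha/\beta$ is below the threshold, and stays of order one when $\alpha/\beta$ is above it. The transition is sharp for all but countably many energies. Neither the disorder nor the nonlinearity is assumed to be small.

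*Keywords:* Anderson localization; saturable nonlinearity; localization length; multistability

## 1. Introduction

Whether nonlinearity strengthens or weakens Anderson localization is an old question, and the answer depends on how it is posed [1]. For a stationary wave crossing a slab, one may prescribe either the transmitted or the incident intensity. The first problem has a unique solution. The second, which is the usual experimental situation, can have many, and they need not decay at the same rate.

Most earlier work concerns the Kerr effect. Devillard and Souillard [2] found power-law decay of the transmittance at fixed output. Doucot and Rammal [3] argued that at fixed input the exponential decay of the linear system is recovered in long samples, and Iomin and Fishman [4] reached a similar conclusion for the tails of stationary states. Numerical work at fixed input has instead indicated enhanced localization [5]. It is also known that bistability can raise the transmission [6,7], that extended multi-site states can carry energy [8], and that a repulsive condensate can be superfluid in weak disorder [9]. Power laws have been reported when the disorder lies in the nonlinear coefficient [10,11].

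The fixed input problem with saturation was considered by Nguyen and Kim [12]. They selected the solution of smallest output and extracted its localization length from chains of up to 60 sites. They found that this length first decreases with the intensity and then rises toward the linear value at a shifted energy. To our knowledge, the infinite-length limit has not been established for this model, and the other solutions have not been analyzed.

In this work we treat both questions rigorously. Theorem 1 gives the localization length defined in [12]. Its value at fixed intensity agrees with the expectation of [3], so the nonmonotonic curves of [12] are a property of finite samples. The theorem also identifies the intensities at which the shifted energy takes over. Theorem 2 shows that every smaller decay rate occurs at the same input. Theorem 3, our main result, determines the order of the largest transmittance and locates its transition from power-law decay to no decay.

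## 2. Theoretical model and analytical method

### 2.1. Theoretical model

As in [12], a wave of energy $E=-2\cos k$, $0<k<\pi$, satisfies

$$E\psi_n=\epsilon_n\psi_n-\psi_{n+1}-\psi_{n-1}+g(|\psi_n|^2)\psi_n,\qquad g(x)=\frac{\alpha x}{1+\beta x},\tag{1}$$

for $1\le n\le L$, and the free equation elsewhere. The variables $\epsilon_1,\epsilon_2,\dots$ are independent and uniform on $[-W/2,W/2]$, with $W>0$. We take $\alpha,\beta>0$. The substitution $\psi_n\to(-1)^n\psi_n^*$ reverses the signs of $E$, $\epsilon_n$ and $\alpha$, and so covers $\alpha<0$. Outside the sample,

$$\psi_n=te^{-ikn}\quad(n\le0),\qquad \psi_n=r_0e^{ik(L-n)}+r_1e^{ik(n-L)}\quad(n\ge L),\tag{2}$$

with $t>0$. The transmittance is $T=t^2/|r_0|^2$.

A *solution* at incident intensity $I>0$ is a value of $t$ with $|r_0(t)|^2=I$. Since $r_0$ is continuous, $r_0(0)=0$ and $|r_0|\ge t$, the solutions form a nonempty compact subset of $(0,\sqrt I]$. Let $T_L^-$ and $T_L^+$ be their smallest and largest transmittances. The localization length of [12] is

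$$\frac1\xi=-\lim_{L\to\infty}\frac{\langle\ln T_L^-\rangle}{L}.\tag{3}$$

Put $\mu=\alpha/\beta$ and $\tilde E=E-\mu$. Let $(H_v\psi)_n=v_n\psi_n-\psi_{n+1}-\psi_{n-1}$, and let $\gamma$ and $\tilde\gamma$ be the Lyapunov exponents of $H_\epsilon$ at $E$ and $\tilde E$. With $\mathcal V=[-W/2,W/2]^{\mathbb Z}$, define

$$\mu_c(E)=\sup_{v\in\mathcal V}\operatorname{dist}\big(E,\ \operatorname{spec}H_v\cap(-\infty,E]\big),\tag{4}$$

where the distance to the empty set is $\infty$. Thus $\mu<\mu_c(E)$ exactly when some allowed potential has no spectrum in $[\tilde E,E]$. The function $E-\mu_c(E)$ is nondecreasing. Hence the left limit $\mu_c(E-0)$ exists, is at least $\mu_c(E)$, and equals $\mu_c(E)$ for all but countably many $E$.

### 2.2. Analytical method: fixed input problem

The letters $c,C$ denote positive constants that may change from line to line. They depend on $E,W,\alpha,\beta$ and $I$, but never on $L$. Dependence on a further parameter $\eta$ is shown by a subscript.

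With $\Psi_n=(\psi_{n+1},\psi_n)^\top$, Eqs. (1) and (2) give $\Psi_0=t(e^{-ik},1)^\top$ and

$$\Psi_n=A(w_n)\Psi_{n-1},\qquad A(w)=\begin{pmatrix}w&-1\\1&0\end{pmatrix},\qquad w_n=\epsilon_n-E+g(|\psi_n|^2).\tag{5}$$

The current $J=\operatorname{Im}(\psi_n\psi_{n+1}^*)=t^2\sin k$ is independent of $n$, and

$$\sqrt2\,|r_0|\sin k\le|\Psi_L|\le2\sqrt2\,|r_0|.\tag{6}$$

Fix $K$ so that $\|A(w)^{\pm1}\|\le e^K$ for $|w|\le W/2+2+\mu$, and so that each step of (5) is $e^K$-Lipschitz on $\mathbb C^2$. Every solution then has $T\ge ce^{-2KL}$.

Let $M_{j,i}=A(\epsilon_j-E)\cdots A(\epsilon_{i+1}-E)$, and define $\tilde M_{j,i}$ in the same way at $\tilde E$. Since $(g(|\psi|^2)-\mu)\psi$ is bounded,

$$\Psi_j=\tilde M_{j,i}\Psi_i+\sum_{l=i+1}^{j}\tilde M_{j,l}R_l,\qquad|R_l|\le C.\tag{7}$$

We use the theorems of Furstenberg and Le Page [13]. They give $\gamma>0$ and, for every $\eta>0$ and uniformly in real unit vectors $X$,

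$$\mathbb P\big(\big|\ln|M_{n,0}X|-\gamma n\big|>\eta n\big)\le C_\eta e^{-c_\eta n}.\tag{8}$$

Fix $X\in\mathbb C^2$. Apply (8) to its real and imaginary parts and to all subintervals longer than $\eta n/K$, and use the bound $e^K$ on the shorter ones. Outside an event of probability $C_\eta e^{-c_\eta n}$, we get

$$|M_{n,0}X|\ge e^{(\gamma-\eta)n}|X|,\qquad\|M_{j,i}\|\le e^{\gamma(j-i)+\eta n}\quad(0\le i\le j\le n).\tag{9}$$

The same statements hold for $\tilde M$ and $\tilde\gamma$.

The first lemma controls the amplitudes at which neither linear equation is a good approximation. It uses an $L^2$ contraction in the spirit of Kunz and Souillard [14], from which the nonlinearity drops out.

**Lemma 1.** *Let the $\epsilon_n$ be independent and uniform on subintervals of $[-W/2,W/2]$ of length at least $W_0>0$. Let $\Psi_0\ne0$ be nonrandom and $\Psi_n=A(\epsilon_n+f(|\psi_n|^2))\Psi_{n-1}$, where $f$ is a real Borel function with $|f(|\psi_1|^2)|\le C_0$. There are $a,c,C>0$, depending only on $W,W_0,C_0$, such that*

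$$\mathbb P\big(|\Psi_n|\le e^{an-h}|\Psi_0|\big)\le Ce^{-c(n+h)}\qquad(n,h\ge0).\tag{10}$$

*Proof.* Use the coordinates $x=|\psi_n|^2$ and $\zeta=\operatorname{Re}(\psi_{n+1}/\psi_n)$. A step consists of the map

$$S(x,\zeta)=(x',\zeta'),\qquad x'=x\zeta^2+J^2/x,\qquad\zeta'=-x\zeta/x',$$

followed by $\zeta\to\zeta+f(x)+\epsilon_n$. In terms of $y=x\zeta$, the map $S$ is $(x,y)\to((y^2+J^2)/x,-y)$. So it is an involution that preserves $dx\,dy/x=dx\,d\zeta$, and $|\zeta\zeta'|\le1$.

Densities therefore evolve by $Q_nP_nS$ on $L^2(dx\,d\zeta)$. Here $P_n$ is convolution in $\zeta$ with the law of $\epsilon_n$, and $Q_n$ is the unitary shear by $f(x)$. Two steps give $Q_{n+1}(P_{n+1}SP_n)Q_nS$, because $P_n$ and $Q_n$ commute.

Let $\tau$ be translation by 2 in $\zeta$, and let $\|G\|=1$. Since $|\zeta\zeta'|\le1$, one of $G$ and $SG$ has norm at least $2^{-1/2}$ on the strip $|\zeta|\le1$. If $\tau$ moves that function by $\delta$ in norm, the function has norm at least $2^{-1/2}-\delta$ on each of the two adjacent strips. This forces $\delta\ge1/5$. Hence, for all $G$,

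$$\|\tau G-G\|^2+\|\tau SG-SG\|^2\ge\|G\|^2/25.$$

Fourier transformation in $\zeta$ gives $\|P_nG\|^2\le\|G\|^2-c\|\tau G-G\|^2$. Apply this to a function $p$ and to $SG$, where $G=P_np$. Since $\|\tau G-G\|\le\|\tau p-p\|$,

$$\|P_{n+1}SP_np\|^2\le\|p\|^2-\tfrac{c}{25}\|G\|^2\le\|p\|^2-\tfrac{c}{25}\|P_{n+1}SP_np\|^2.$$

Two steps thus contract the $L^2$ norm by a fixed factor, whatever $f$ and $J$ are.

If $\psi_1\ne0$, rescale so that $|\psi_1|=1$. Then $\zeta_1$ has density at most $1/W_0$, and $x_2=\zeta_1^2+J^2$. Discard the event $|\zeta_1|<\delta$, which has probability at most $C\delta$. What remains of the law of $(x_2,\zeta_2)$ has density at most $C/\delta$, and hence $L^2$ norm at most $C\delta^{-1/2}$. The set $|\Psi_n|\le R$ lies in $\{x(1+\zeta^2)\le R^2\}$, whose area is $\pi R^2$. By the Cauchy–Schwarz inequality, its probability for $n\ge2$ is at most $C\delta+C\delta^{-1/2}Re^{-cn}$. Optimizing $\delta$ gives

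$$\mathbb P(|\Psi_n|\le R|\psi_1|)\le C(Re^{-cn})^{2/3},$$

which is trivial for $n\le1$. This proves (10) if $|\psi_1|\ge c|\Psi_0|$. Otherwise $|\psi_2|\ge|\Psi_0|/2$, and we start one site later, conditionally on $\epsilon_1$. ∎

Lemma 1 applies to (5) and to the linear recursions, run in either direction. By conditioning, it applies from any starting site.

**Lemma 2.** *Let $t_n=e^{-(\gamma+4\eta)n}$ and $Z=M_{n,0}(e^{-ik},1)^\top$. Outside an event of probability $C_\eta e^{-c_\eta n}$, all $0<t\le t_n$ satisfy*

$$|\Psi_n(t)-tZ|\le e^{-\eta n}t|Z|,\qquad e^{-6\eta n}\,\frac{t}{t_n}\le|\Psi_n(t)|\le\frac{t}{t_n}.\tag{11}$$

*Proof.* We may assume that $n$ is large and that (9) holds. Suppose that $|\Psi_i|\le2te^{\gamma i+\eta n}$ for $i<j$. The nonlinear term is at most $\alpha|\psi|^3$, so variation of constants gives

$$|\Psi_j-M_{j,0}\Psi_0|\le Ct^3e^{3\gamma j+4\eta n}\le Cte^{\gamma j-4\eta n}.$$

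This closes the induction. At $j=n$ it gives (11), because $e^{(\gamma-\eta)n}\le|Z|\le2e^{(\gamma+\eta)n}$. ∎

We also need the Prüfer angle. Put $e_\theta=(\sin\theta,\cos\theta)^\top$. Let $F_w(\theta)$ be the angle of $A(w)e_\theta$, chosen continuously with $F_0(\theta)=\theta-\pi/2$. Then $\tan F_w(\theta)=w-\cot\theta$, $F_w(\theta+\pi)=F_w(\theta)+\pi$ and $|F_w(\theta)-\theta|<2\pi$. Also,

$$\partial_\theta F_w=|A(w)e_\theta|^{-2},\qquad\partial_wF_w=\cos^2F_w=|A(w)e_\theta|^{-2}\sin^2\theta.\tag{12}$$

With $\theta_1=F_w(\theta)$, it follows that

$$\partial_s\,F_{w'+s}(F_{w+s}(\theta))\big|_{s=0}\ge e^{-2K}(\sin^2\theta_1+\cos^2\theta_1)=e^{-2K}.\tag{13}$$

Write $F^\lambda_{j,i}=F_{\epsilon_j-\lambda}\circ\cdots\circ F_{\epsilon_{i+1}-\lambda}$ and $\tilde F=F^{\tilde E}$. Integrating along diagonal lines in the $(\epsilon_{n+1},\epsilon_{n+2})$ plane and using (13), we obtain, for all fixed $\theta,\theta'$,

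$$\mathbb P\big(\operatorname{dist}(\tilde F_{n+2,n}(\theta)-\theta',\pi\mathbb Z)\le\delta\big)\le C\delta.\tag{14}$$

**Lemma 3.** *Let the $\epsilon_j$ be as in Lemma 1, and let $n\ge2$ and $h\ge0$. Each of the following fails with probability at most $Ce^{-ch}$.*

*(a) Given a real unit vector $Y$ that depends only on the $\epsilon_j$ with $j>n$,*

$$|\Psi_n(t)|\le Ce^h\big(e^h+|\det(\Psi_n(t),Y)|\big)\quad\text{for all }0<t\le\sqrt I.\tag{15}$$

*(b) Given $L'\ge n$, every solution in every sample of length $L\in[n,L']$ has $|\Psi_n|\le Ce^{2h}$.*

*Proof.* If $\Phi_j$ solves the linear recursion at $\tilde E$, then (7) shows that $\det(\Psi_j,\Phi_j)$ changes by at most $C|\Phi_j|$ at step $j$.

Take $\Phi_0=(1,0)^\top$. Lemma 1, summed over starting sites, gives $|\Phi_j|\le e^{h-a(n-j)}|\Phi_n|$ for all $j\le n$, outside an event of probability $Ce^{-ch}$. Then $|\det(\Psi_n,\Phi_n)|\le Ce^h|\Phi_n|$ for all $t\le\sqrt I$. By (14), we may also assume that $|\det(Y,\Phi_n)|\ge e^{-h}|\Phi_n|$. Expanding $\Psi_n$ in the basis $Y,\Phi_n$ proves (a).

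For (b), take instead $\Phi_{L'}=(1,0)^\top$ and $Y=\Phi_n/|\Phi_n|$. A solution has $|\Psi_L|\le C$ by (6). The same argument run backwards gives

$$|\det(\Psi_n,\Phi_n)|\le C\sum_{j=n}^{L'}|\Phi_j|\le Ce^h|\Phi_n|,$$

and (a) applies. ∎

The last lemma compares the rotation of strong and weak waves. Given $E'$ with $\max(\tilde E,-2)<E'<E$ and $c_0>0$, call the sample *$h$-regular* if

$$\tilde F_{j,i}(\theta)-F^{E'}_{j,i}(\theta)\ge\pi\,[\,c_0(j-i)-h-3\,]\quad\text{for all }\theta\text{ and }0\le i\le j\le L.\tag{16}$$

**Lemma 4.** *One can choose $E'$ and $c_0$ so that, for $h\ge1$, the sample is $h$-regular outside an event of probability $CLe^{-ch}$. If $\mu>\mu_c(E-0)$, they can be chosen so that every sample is $1$-regular.*

*Proof.* The eigenvalues of $H_\epsilon$ restricted to $\{i+1,\dots,j\}$ are the $\lambda$ with $F^\lambda_{j,i}(\pi/2)\in\pi\mathbb Z$, and this angle is strictly decreasing in $\lambda$. Moreover, $F^\lambda_{j,i}(\theta)-\theta$ varies with $\theta$ by less than $\pi$. So it suffices to find at least $c_0(j-i)-h$ eigenvalues in $(\tilde E,E')$.

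Let $\lambda_*$ and $\rho$ be the center and half-length of this interval. Call a block of $m$ sites *active* if it supports a function $\phi$ that vanishes at its two end sites and satisfies $\|(H_\epsilon-\lambda_*)\phi\|<\rho\|\phi\|$. For disjoint active blocks, the same inequality holds on the span of their functions. By the min–max principle, a segment has at least as many eigenvalues in $(\tilde E,E')$ as it has disjoint active blocks.

If $H_v$ has spectrum in $(\tilde E,E')$, a finitely supported $\phi$ of this kind exists. It also works for all potentials close to $v$ on finitely many sites. Taking $v=0$ shows that, for some $m$, a block is active with probability $p>0$. Put $c_0=p/(2m)$. By Hoeffding's inequality, a segment of length $n$ fails with probability at most $Ce^{-cn}$, and it can fail only if $n>h/c_0$. A union bound proves the first claim.

If $\mu>\mu_c(E-0)$, we can take $E'$ so close to $E$ that every $H_v$, $v\in\mathcal V$, has spectrum in $(\tilde E,E')$. Compactness of $\mathcal V$ in the product topology then gives an $m$ for which every block is active. Take $c_0=1/m$. ∎

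## 3. Results

We begin with the solution selected in [12], and we allow the intensity to depend on $L$.

**Theorem 1.** *Let $I=I_L$, with $(\ln I_L)/(2L)\to\kappa\in[0,\infty)$. Almost surely and in the mean,*

$$-\frac{\ln T_L^-}{L}\ \longrightarrow\ 2\gamma+2(\tilde\gamma-\gamma)\min\Big(1,\frac{\kappa}{\tilde\gamma}\Big).\tag{17}$$

*In particular, $1/\xi=2\gamma$ at every fixed intensity. This last statement also holds for $\beta=0$.*

*Proof.* Define the continuous, strictly increasing function

$$\Gamma(\sigma)=\begin{cases}\gamma+\sigma,&\sigma\le-\gamma,\\ \tilde\gamma\,(1+\sigma/\gamma),&-\gamma\le\sigma\le0,\\ \tilde\gamma+\sigma,&\sigma\ge0.\end{cases}$$

We claim that for fixed $\sigma\ne-\gamma,0$, almost surely,

$$\max_{t\le e^{\sigma L}}|\Psi_L(t)|\le e^{\Gamma(\sigma)L+o(L)},\qquad|\Psi_L(e^{\sigma L})|\ge e^{\Gamma(\sigma)L-o(L)}.\tag{18}$$

All exceptional events below have probabilities exponentially small in $L$. It therefore suffices to prove (18) with errors $O(\eta)L$, apply the Borel–Cantelli lemma, and let $\eta\to0$.

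For $\sigma<-\gamma$, the claim follows from Lemma 2 with $n=L$. For $\sigma>0$, it follows from (7) and (9): when $\eta<\sigma/4$, the sum in (7) is negligible compared with the first term at $t=e^{\sigma L}$.

Let $-\gamma<\sigma<0$, and put $n=\lfloor|\sigma|L/(\gamma+4\eta)\rfloor$. Lemma 2 gives $|\Psi_n|\le1$ for all $t\le e^{\sigma L}$. Then (7) and (9) give $|\Psi_L|\le CLe^{\tilde\gamma(L-n)+\eta L}$, which is the upper bound.

At $t=e^{\sigma L}$, Lemma 2 also gives $|\Psi_n|\ge e^{-7\eta L}$. By Lemma 1 with $h=\eta L$, we have $|\Psi_{n'}|\ge e^{4\eta L}$ at $n'=n+\lceil12\eta L/a\rceil$. Condition on the sites up to $n'$, and use (7) and (9) again:

$$|\Psi_L|\ge e^{\tilde\gamma(L-n')}\big(e^{3\eta L}-CLe^{\eta L}\big).$$

This proves (18).

Now let $\Gamma(\sigma_*)=\kappa$. By (6) and (18), for $\sigma<\sigma_*$ there is eventually no solution below $e^{\sigma L}$. For $\sigma>\sigma_*$ there is one, by the intermediate value theorem. Hence $-L^{-1}\ln T_L^-\to2(\kappa-\sigma_*)$, which is (17). The bound $ce^{-2KL}\le T\le1$ gives convergence in the mean.

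For $\beta=0$, Lemma 2 is unchanged, and it excludes solutions below $e^{\sigma L}$ when $\sigma<-\gamma$. For $-\gamma<\sigma<0$ and $t=e^{\sigma L}$, Lemma 1 applies from the site $n$ above, because $|\Psi_n|\le1$. For small $\eta$ it gives $|\Psi_L|\to\infty$, so there is a solution below $e^{\sigma L}$. Finally, waves with $t\le e^{-CL}$ stay too small to be solutions in any sample, which again gives convergence in the mean. ∎

Thus the effectively linear regime proposed in [12] is reached when $I$ exceeds $e^{2\tilde\gamma L}$ on the exponential scale. It is approached linearly in $(\ln I)/L$.

From now on, $I$ is fixed. The other solutions behave very differently.

**Theorem 2.** *Almost surely, the set of the numbers $-L^{-1}\ln T$, taken over all solutions, converges in Hausdorff distance to $[0,2\gamma]$.*

**Theorem 3.** *For all parameter values, almost surely $T_L^+\ge L^{-C}$ for all large $L$. Moreover:*

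*(a) If $\alpha/\beta<\mu_c(E)$, then almost surely $L^{-C}\le T_L^+\le L^{-c}$ for all large $L$. Also, for large $L$,*

$$c\ln L\le-\langle\ln T_L^+\rangle\le C\ln L.$$

*(b) If $\alpha/\beta>\mu_c(E-0)$, then for all $L$ and all $\delta>0$,*

$$\mathbb P(T_L^+<\delta)\le C\delta^{\,c},\qquad-\langle\ln T_L^+\rangle\le C.$$

The lower bounds come from the following construction. It adapts the classical shooting method with rotation angles to complex waves that carry a current.

**Proposition.** *There is a constant $B$ such that the following holds for every sufficiently small $\eta>0$. Let $h=6\eta n_0$ and $L\ge n_0+Bh$. Outside an event of probability $C_\eta e^{-c_\eta n_0}$, every $h$-regular sample has a solution with $e^{-Bh}t_{n_0}\le t\le t_{n_0}$.*

*Proof.* We may assume that $n_0$, and hence $h$, is large. Put $t_+=t_{n_0}$. The constants $B_1,\dots,B_5$ below do not depend on $\eta$. For $t\le t_+$,

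$$J\le e^{-2\gamma n_0}=e^{-\gamma h/(3\eta)}.\tag{19}$$

By taking $\eta$ small, we can therefore make $J$ smaller than any prescribed power of $e^{-h}$. We discard finitely many exceptional events as we go, each of probability at most $C_\eta e^{-c_\eta n_0}$.

*Step 1: an angle for complex waves.* Write $\Psi_n=e^{i\chi}(U_n+iV_n)$, with $U_n,V_n$ real and orthogonal and $|U_n|\ge|V_n|$. Then $|U_n||V_n|=J$. Call $\Psi_n$ *admissible* if $J<c_*\min(1,|\Psi_n|^2)$, where $c_*$ is a small constant.

For admissible $\Psi_n$, the line through $U_n$ is the leading eigendirection of $\operatorname{Re}(\Psi_n\Psi_n^\dagger)$, so it depends continuously on $\Psi_n$. Let $\varphi_n$ be its angle, defined modulo $\pi$. Two steps multiply $U_n$ and $V_n$ by the same real matrix, which is bounded together with its inverse. Also $|V_n|/|U_n|\le2J/|\Psi_n|^2$. Given a lift of $\varphi_n$, we can therefore lift $\varphi_{n+2}$ continuously so that

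$$\big|\varphi_{n+2}-F_{w_{n+2}}(F_{w_{n+1}}(\varphi_n))\big|\le CJ/|\Psi_n|^2.\tag{20}$$

We have $w_j=\epsilon_j-\tilde E-d_j$, where $d_j=\mu/(1+\beta|\psi_j|^2)$. For $j=n+1,n+2$,

$$d_j\ge c/(1+|\Psi_n|^2),\qquad d_j|\psi_j|^2\le C.$$

By (13), the first inequality shows that the $d_j$ lower the angle by at least $c/(1+|\Psi_n|^2)$. This exceeds the error in (20) if $c_*$ is small. By (12), the second shows that they lower it by at most $C/|\Psi_n|^2$. Hence

$$-C/|\Psi_n|^2\le\varphi_{n+2}-\tilde F_{n+2,n}(\varphi_n)<0.\tag{21}$$

Choose $r_*>0$ so that $|\Psi_n|\le r_*$ implies $g(|\psi_j|^2)\le(E-E')/2$ at both sites. The same argument gives

$$\varphi_{n+2}<F^{E'}_{n+2,n}(\varphi_n)\qquad\text{if also }|\Psi_n|\le r_*.\tag{22}$$

*Step 2: a reference angle.* Choose $N\equiv n_0\pmod2$ such that $n_1=L-N$ lies in $[5h/a,\,5h/a+2]$. Put $s_0=\sqrt I\sin k$. For $0<s\le s_0$, let $X(s)$ be the value at site $N$ of the real orbit of (5) with $\Psi_L=(s,0)^\top$. Lemma 1, run backwards, gives $|X(s_0)|\ge s_0e^{4h}$.

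Let $Y=X(s_0)/|X(s_0)|$, let $\omega_N$ be an angle of $Y$, and put $\omega_n=\tilde F_{N,n}^{-1}(\omega_N)$. Modulo $\pi$, the angle $\omega_n$ depends only on the $\epsilon_j$ with $j>n$.

We follow the lag $D_n(t)=\omega_n-\varphi_n(t)$ at the sites $n=n_0,n_0+2,\dots,N$, as long as the vectors remain admissible. The vector $Z$ of Lemma 2 has large norm and current $\sin k$. By (11), all the angles $\varphi_{n_0}(t)$ with $t\le t_+$ are close to the angle of $Z$. We can therefore choose the lifts so that $D_{n_0}$ is continuous in $t$ and $|D_{n_0}|<\pi$. By (21), for every integer $l$,

$$D_n\ge l\pi\quad\Longrightarrow\quad D_{n+2}>l\pi.\tag{23}$$

In particular, $D_n>-\pi$ throughout.

*Step 3: the lag at $t_+$ is small.* Lemmas 1 and 2 give $|\Psi_n(t_+)|\ge e^{a(n-n_0)-2h}$ for $n_0\le n\le L$. This orbit is therefore admissible, and $|r_0(t_+)|^2>I$.

While $n-n_0<5h/a$, the lag changes by a bounded amount per step. Afterwards the error in (21) is at most $e^{-a(n-n_0)}$. So $\lfloor D_n/\pi\rfloor$ can then change only if $\tilde F_{n+2,n}(\varphi_n)$ lies within $e^{-a(n-n_0)}$ of $\omega_{n+2}+\pi\mathbb Z$. Modulo $\pi$, neither $\varphi_n$ nor $\omega_{n+2}$ depends on $\epsilon_{n+1}$ or $\epsilon_{n+2}$. By (14), the probability that this happens at some such $n$ is at most $Ce^{-5h}$. Hence

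$$D_n(t_+)\le B_1h\qquad(n\le N).$$

*Step 4: a bounded lag keeps the amplitude large.* Choose an integer $m$ with

$$B_1h+4\pi n_1+4\pi\le\pi m\le B_2h.$$

Suppose that an orbit is admissible up to site $j$, and that $|\Psi|\le r_*$ at the sites $i,i+2,\dots,j-2$. By (22), (16) and $D_i>-\pi$,

$$D_j\ge\pi\,[\,c_0(j-i)-h-4\,].$$

If $D_j\le\pi m$, such a stretch therefore has length $j-i\le B_3h$.

Put $B_4=KB_3+1$ and $t_-=e^{-B_4h}t_+$. For $t\in[t_-,t_+]$, Eq. (11) gives $|\Psi_{n_0}|\ge e^{-(B_4+1)h}$. A stretch of amplitudes below $r_*$ either starts at $n_0$ or follows a site with $|\Psi|>r_*$, and each step changes $|\Psi|$ by at most a factor $e^K$. Induction on $n$ now gives

$$|\Psi_n(t)|\ge e^{-B_5h}\tag{24}$$

up to and including the first site with $D_n>\pi m$, or up to $N$ if there is no such site. At each stage, (19) and (24) supply the admissibility needed to continue the induction.

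Let $\mathcal O$ be the set of $t\in[t_-,t_+]$ for which $D_n>\pi m$ at some $n\le N$. It is relatively open, and $t_+\notin\mathcal O$. On the other hand, $|\Psi_{n_0}(t_-)|\le e^{-B_4h}$, so this orbit stays below $r_*$ for $B_3h+2$ steps. Take $B\ge\max(B_4,\,B_3+5/a+1)$, so that these steps occur before $N$. Then $t_-\in\mathcal O$.

Let $t_*=\sup\mathcal O$. The interval $[t_*,t_+]$ is disjoint from $\mathcal O$. By continuity, $D_n(t_*)=\pi m$ for some $n$, and (23) forces $n=N$. Thus $\varphi_N$ is continuous on $[t_*,t_+]$, and

$$\varphi_N(t_+)-\varphi_N(t_*)\ge4\pi n_1+4\pi.\tag{25}$$

*Step 5: matching the input.* Consider the path $X(s)$, $0<s\le s_0$, continued to infinity along the ray in the direction $Y$. Use the lifted angle and the logarithm of the length as horizontal and vertical coordinates. The path then runs from height $-\infty$ to height $+\infty$ inside a vertical strip of width $4\pi n_1$, because each of the $n_1$ steps changes an angle by less than $2\pi$.

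By (25), a translate of this strip by a multiple of $\pi$ lies strictly between $\varphi_N(t_*)$ and $\varphi_N(t_+)$. The compact path $t\mapsto(\varphi_N(t),\ln|U_N(t)|)$ crosses that strip, so the two paths meet at some $t\in[t_*,t_+]$.

They cannot meet on the added ray. There $|\det(\Psi_N,Y)|\le|V_N|\le1$, so Lemma 3(a) would give $|\Psi_N|\le Ce^{2h}<s_0e^{4h}$. Hence $U_N(t)=\pm X(s)$ for some $s\le s_0$. Equation (5) is invariant under constant phase factors. The Lipschitz bound, (24) and (19) therefore give

$$|\Psi_L(t)|\le s_0+e^{Kn_1}|V_N|\le s_0+2Je^{Kn_1+B_5h}<\sqrt2\,s_0.$$

By (6), $|r_0(t)|^2<I$. Since $|r_0(t_+)|^2>I$, there is a solution between $t$ and $t_+$. ∎

*Proof of Theorem 2.* Fix $0<\vartheta<1$ and a small $\eta$, and take $n_0=\lfloor\vartheta L\rfloor$. By the Proposition, Lemma 4 and the Borel–Cantelli lemma, almost surely every long sample has a solution with

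$$-L^{-1}\ln T=2\gamma\vartheta+O(\eta).$$

This holds simultaneously for all rational $\vartheta$ and all sufficiently small rational $\eta$. All rates are nonnegative, and by Theorem 1 none exceeds $2\gamma+o(1)$. ∎

*Proof of Theorem 3.* Fix a small $\eta$. For $L\ge n_0+Bh$, the Proposition gives $T_L^+\ge ce^{-Cn_0}$, unless the sample is exceptional or not $h$-regular. For smaller $L$, the same bound follows from $T\ge ce^{-2KL}$. Lemma 4 therefore yields, for all $y\ge0$,

$$\mathbb P(-\ln T_L^+>y)\le CLe^{-cy}.$$

The factor $L$ is absent when $\mu>\mu_c(E-0)$. This proves (b) and, by integration and the Borel–Cantelli lemma, all the lower bounds on $T_L^+$.

It remains to prove the upper bound in (a). Choose $v\in\mathcal V$ and $0<\delta<W$ such that

$$\operatorname{dist}(E-\mu/2,\ \operatorname{spec}H_v)\ge\mu/2+2\delta.$$

Call the block $\{n+1,\dots,n+m\}$ a *mirror* if $|\epsilon_{n+j}-v_j|\le\delta$ for $1\le j\le m$.

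Consider any solution $\psi$ in a sample that contains this mirror. Put $\hat v_j=\epsilon_{n+j}+g(|\psi_{n+j}|^2)-\mu/2$ for $1\le j\le m$, and $\hat v_j=v_j$ otherwise. Then $|\hat v_j-v_j|\le\mu/2+\delta$, so $\hat H=H_{\hat v}-(E-\mu/2)$ satisfies $\|\hat H^{-1}\|\le1/\delta$. The Combes–Thomas estimate [15] gives $|\hat H^{-1}(j,l)|\le Ce^{-c|j-l|}$, with constants that depend only on $\delta$.

Applied to the restriction of $\psi$ to the block, $\hat H$ produces only boundary terms, of size at most $|\Psi_n|+|\Psi_{n+m}|$. Evaluating the current at the middle of the block, we find, with a fixed $c_1>0$,

$$T\le Ce^{-c_1m}\big(|\Psi_n|+|\Psi_{n+m}|\big)^2.\tag{26}$$

Now consider all $L\in[2^i,2^{i+1}]$ at once. Divide $\{3,\dots,2^i\}$ into blocks of length $m=\lfloor c_2i\rfloor$, discarding any remainder. Choose $c_2$ so small that $(\delta/W)^m\ge2^{-i/2}$. The number of mirrors is binomial, with mean $\nu\ge2^{i/3}$ for large $i$. By Chebyshev's inequality, it exceeds $\nu/2$ outside an event of probability $4/\nu$.

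Put $h=c_1m/8$ and $L'=2^{i+1}$. Call a mirror *bad* if the conclusion of Lemma 3(b) fails at either of its ends. Conditionally on a given block being a mirror, the $\epsilon_j$ are still independent and uniform on intervals of length at least $\delta$. So Lemma 3 applies with $W_0=\delta$, and the expected number of bad mirrors is at most $C\nu e^{-ch}$.

By Markov's inequality, some mirror is not bad, outside an event of probability $Ce^{-ci}$. Then (26) gives

$$T_L^+\le Ce^{-c_1m/2}\le L^{-c}$$

for all $L\in[2^i,2^{i+1}]$, once $i$ is large. The Borel–Cantelli lemma gives the almost sure bound. Since $T\le1$, the bound on the mean follows as well. ∎

Both regimes of Theorem 3 occur. First, $\mu_c(E)>0$ always. Indeed, since $\gamma>0$, there are transfer matrices $M$ of arbitrarily large norm. The four matrices $A(w)A(w')$ with $w,w'\in\{\pm W/2-E\}$ span all $2\times2$ matrices, so some product $A(w)A(w')M$ has trace larger than 2 in modulus. The corresponding periodic potential has $E$ outside its spectrum.

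Second, if $E>W/2-2$, then $\mu_c(E-0)\le W$. This is because $E-W/2$ lies in the free band $[-2,2]$, so every $H_v$ has spectrum in $[E-W,E]$, and the same holds at nearby energies. At these energies, $\alpha/\beta>W$ therefore guarantees a transmittance of order one. If $E<W/2-2$, the constant potential $W/2$ gives $\mu_c(E)=\infty$, and the decay is always a power law.

The saturable cases computed in [12] have $W=2$, $E\in\{0,\tfrac12,1\}$ and $\alpha/\beta\in\{\tfrac12,\tfrac16\}$. The potential with period $(1,-1)$ has transfer-matrix trace $\lambda^2-3$ at energy $\lambda$, and hence the gap $(-1,1)$. The potential with period $(-1,-1,1)$ has trace $2+\lambda(4-\lambda-\lambda^2)$, and hence no spectrum in $(0,1]$. So $\mu_c(E)\ge1$ at all three energies. In each of these cases, the exponentially decaying solution of [12] coexists with a solution whose transmittance decays only as a power of $L$.

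## 4. Conclusion

We have determined the asymptotic decay rates of all stationary solutions of the fixed input problem for a disordered chain with saturable nonlinearity. The least transmitting solution has the linear localization length at every fixed intensity, and Eq. (17) gives its crossover to the saturated regime. Every smaller decay rate is also realized. The largest transmittance is governed by the linear threshold $\mu_c$ of Eq. (4). Below the threshold, rare segments of length of order $\ln L$ reflect waves of every amplitude, and the decay is a power law. Above it, the chain transmits a fraction of the incident intensity that does not tend to zero with $L$.

We have not determined the exponent of the power law. Theorem 3 also leaves open the exact order of $T_L^+$ for $\mu_c(E)\le\alpha/\beta\le\mu_c(E-0)$, a range that is a single value for all but countably many energies. Our results concern stationary solutions, and they do not say which of these are dynamically stable.
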